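\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathabx}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[sc,medium,center,compact]{titlesec}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem~\ref{thm:eyries}}
\newtheorem*{introprop}{Proposition~\ref{prop:key}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{axiom}{Axiom}

\newcommand{\s}{\mathfrak S}
\newcommand{\sH}{\overline{\mathfrak S}{}^{H}}
\newcommand{\T}{\mathfrak T}
\newcommand{\C}{\mathcal C}
\newcommand{\Ce}{\mathcal E}
\newcommand{\cF}{\mathcal F}
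\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\dist}{\mathsf d}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubsetneq}
\newcommand{\trans}{\pitchfork}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Sym}{Sym}

\title{A Short Proof of the Existence of Eyries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petyt and Spriano showed that when a group acts on a hierarchically hyperbolic space, the maximal domains to which an orbit has unbounded projection, called eyries, are finite in number and pairwise orthogonal. We give a short proof of this theorem directly from the axioms. It rests on a counting argument, and makes no use of hyperbolicity, consistency, or bounded geodesic image.

The same argument shows that every action with an unbounded orbit has an eyrie. This removes the finite generation hypothesis from the original statement.
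\end{abstract}

\section{Introduction}

A hierarchically hyperbolic space (HHS), in the sense of Behrstock--Hagen--Sisto \cite{BHS17,BHS19}, is a metric space $X$ equipped with projections $\pi_U$ to a family of hyperbolic spaces $\C U$. The indices $U\in\s$ are called \emph{domains}. Like subsurfaces of a surface, two domains can be nested, orthogonal, or transverse. When a group $H$ acts on $(X,\s)$, one of the first things to ask is which domains see an orbit $H\cdot x_0$ as an unbounded set. We write $\sH$ for the set of these domains.

Durham--Hagen--Sisto described the maximal elements of $\sH$ under a hypothesis called hierarchical acylindricity, as a corollary of their omnibus subgroup theorem \cite[Cor.~9.23]{DHS17}. Petyt--Spriano named these elements \emph{eyries} and treated arbitrary actions \cite[Thm~5.1]{PS23}. They used eyries to show that hierarchically hyperbolic groups (HHGs) are not closed under finite extensions, and to reprove the rank-rigidity and omnibus subgroup theorems. Their result remains a basic tool: it is, for instance, the first step in the coarse flat torus theorem of Azuelos--Hagen \cite{AH26}.

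The purpose of this paper is to give a short proof of the Petyt--Spriano theorem, in the following slightly stronger form.

\begin{introthm}
Let $H$ act on an HHS $(X,\s)$ by HHS automorphisms, let $x_0\in X$, and let $\Ce(H)$ be the set of $\nest$--maximal elements of $\sH$.
\begin{enumerate}
\item The set $\Ce(H)$ is finite and $H$--invariant, its elements are pairwise orthogonal, and every element of $\sH$ is nested in one of them. In particular, $\Ce(H)$ is nonempty if and only if $\sH$ is.
\item The sets $\pi_V(H\cdot x_0)$ have uniformly bounded diameter as $V$ ranges over the domains that are not nested in any element of $\Ce(H)$.
\item The set $\Ce(H)$ is nonempty if and only if $H\cdot x_0$ is unbounded.
\end{enumerate}
\end{introthm}

The original theorem consists of the first item, together with the third in the case where the image of $H$ in $\Sym(X)$ is finitely generated.

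\medskip
\noindent\textbf{The earlier proof.}

The argument of \cite{PS23} starts from two transverse elements of $\sH$ and looks for an element of $\sH$ above them. Consistency is used to arrange their translates into long transverse chains \cite[Lem.~3.4,~3.5]{PS23}, and the passing-up lemma then gives a higher domain to which the orbit has large projection. For a general action, a large projection need not be unbounded, so the construction has to be iterated. This takes a result on how relative projections are distributed along geodesics, and two nested inductions \cite[Lem.~5.3, Prop.~5.4, Lem.~5.5]{PS23}. Another induction, over a transversality graph, produces the eyries \cite[Lem.~3.7,~5.6]{PS23}, and a separate argument shows that there is at least one \cite[Prop.~5.7]{PS23}.

Parts of this machinery have been taken up since. Abbott--Behrstock--Russell use the transverse chains \cite[Lem.~6.9]{ABR23}, and Durham has proved a strong passing-up statement that also controls the distribution of relative projections \cite[Prop.~4.3]{Dur23}. We are not aware of any other proof of the theorem for general actions.

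\medskip
\noindent\textbf{Counting relevant domains.}

In \cite{PS23}, the eyries are finite in number because they are orthogonal. We go in the opposite direction: once there are known to be finitely many eyries, their orthogonality follows from a one-line computation. Finiteness comes from the next statement, which is the only new ingredient. A domain is \emph{relevant} for two points if their projections to it are more than a fixed constant apart.

\begin{introprop}
Let $\cF$ be an $H$--invariant set of domains. Suppose that there is a uniform bound on the number of elements of $\cF$ that are relevant for a pair of points of $H\cdot x_0$. Then, with finitely many exceptions, the sets $\pi_V(H\cdot x_0)$ with $V\in\cF$ have uniformly bounded diameter.
\end{introprop}

Its proof needs only equivariance, the coarse Lipschitz property of the projections, and the triangle inequality. The hypothesis of the proposition is exactly what the passing-up lemma of \cite{BHS19} provides when the domains above $\cF$ are under control, so the theorem follows by a single induction down the nesting order. We include the few lines needed to derive the passing-up lemma from the axioms, so that the proof of Theorem~\ref{thm:eyries} relies on no outside result.

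Proposition~\ref{prop:key} is similar in spirit to a theorem of Brailovsky--Pasechnik--Praeger on permutation groups: a set that differs from each of its translates in boundedly many points differs from an invariant set in finitely many points \cite{BPP95}. The idea of translating a finite set so as to make it avoid given points is familiar from Neumann's separation lemma \cite{Neu76}. We need neither result.

\section{Background} \label{section:background}

The full definition of an HHS is \cite[Def.~1.1]{BHS19}. We follow the conventions of \cite{PS23}, and list only what we use. An HHS consists of a metric space $X$ and a set $\s$ of domains, which we may assume to be nonempty, with constants $E,c\ge1$ and the following structure.
\begin{itemize}
\item Each $U\in\s$ comes with a metric space $\C U$ and a projection $\pi_U:X\to\C U$. Writing $\dist_U(x,y)$ for the distance from $\pi_U(x)$ to $\pi_U(y)$, we have $\dist_U(x,y)\le E\,\dist_X(x,y)+E$ for all $x,y\in X$.
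\item \emph{Nesting} is a partial order $\nest$ on $\s$. It has a greatest element $S$, and its chains have at most $c$ elements.
\item Two $\nest$--incomparable domains are either \emph{orthogonal} ($\bot$) or \emph{transverse} ($\trans$). If $U\propnest V$ or $U\trans V$, then there is a specified nonempty bounded set $\rho^U_V\subset\C V$.
\end{itemize}
The \emph{level} $\ell(U)\in\{1,\dots,c\}$ of a domain is the largest cardinality of a chain with greatest element $U$. For $x,y\in X$ and $Y\subset X$, we write
\[
\Rel(x,y)=\{U\in\s:\dist_U(x,y)>E\}, \qquad \diam_U(Y)=\diam\pi_U(Y),
\]
and we say that the elements of $\Rel(x,y)$ are \emph{relevant} for $x$ and $y$. Two further axioms will be needed.

\begin{axiom}[Large links]
For all $W\in\s$ and $x,y\in X$, there are domains $W_1,\dots,W_m\propnest W$, with $m\le E\,\dist_W(x,y)+E$, such that every $U\in\Rel(x,y)$ with $U\propnest W$ is nested in some $W_i$.
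\end{axiom}

\begin{axiom}[Uniqueness]
For every $\kappa$ there is some $\theta$ such that $\dist_X(x,y)\le\theta$ whenever $\dist_U(x,y)\le\kappa$ for all $U\in\s$.
\end{axiom}

A group $H$ acts on $(X,\s)$ \emph{by HHS automorphisms} if it acts on $X$ by isometries, acts on $\s$ preserving $\nest$, $\bot$, and $\trans$, and has isometries $h:\C U\to\C hU$, compatible with multiplication, such that $h\pi_U(x)=\pi_{hU}(hx)$ and $h\rho^U_V=\rho^{hU}_{hV}$. In particular,
\begin{equation} \label{eq:equivariance}
\dist_{hU}(hx,hy)=\dist_U(x,y) \qquad\text{and}\qquad \Rel(hx,hy)=h\Rel(x,y).
\end{equation}
If $X$ is a finitely generated group $G$ with a word metric, and left multiplication is an action by HHS automorphisms with finitely many orbits of domains, then $(G,\s)$ is an HHG.

In \cite{BHS19}, the projection of a point is allowed to be a uniformly bounded set. To work with that convention, put $\dist_U(x,y)=\diam(\pi_U(x)\cup\pi_U(y))$ and enlarge $E$. This function is symmetric and satisfies the triangle inequality, so nothing below changes.

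The next lemma is the passing-up lemma of Behrstock--Hagen--Sisto \cite[Lem.~2.5]{BHS19}, stated as a bound on the number of relevant domains.

\begin{lemma}[Passing up] \label{lem:passingup}
Let $\cF\subset\s$, let $x,y\in X$, and let $D\ge0$. Suppose that $\dist_W(x,y)\le D$ for every domain $W$ in which some element of $\cF$ is properly nested. Then $|\Rel(x,y)\cap\cF|\le(ED+E+1)^{c-1}$.
\end{lemma}

\begin{proof}
Let $M=ED+E+1$. We show by induction on $\ell(W)$ that at most $M^{\ell(W)-1}$ elements of $\Rel(x,y)\cap\cF$ are nested in any given domain $W$. The lemma is the case $W=S$.

If no element of $\cF$ is properly nested in $W$, as happens when $\ell(W)=1$, then the number in question is at most one. Otherwise $\dist_W(x,y)\le D$, so the large links axiom provides at most $M-1$ domains $W_i$, each of lower level than $W$. Every domain being counted is equal to $W$ or is nested in some $W_i$, so there are at most $1+(M-1)M^{\ell(W)-2}\le M^{\ell(W)-1}$ of them.
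\end{proof}

\section{Proof of the main theorem} \label{section:proof}

Throughout this section, $H$ is a group acting on an HHS $(X,\s)$ by HHS automorphisms, and $Y=H\cdot x_0$ is an orbit. Thus $\sH=\{U\in\s:\diam_U(Y)=\infty\}$. This set is $H$--invariant by \eqref{eq:equivariance}.

\begin{defn}[Almost bounded]
A set $\cF\subset\s$ is \emph{almost bounded} if there is a constant $B$ such that $\diam_V(Y)\le B$ for all but finitely many $V\in\cF$. Equivalently, $\cF\cap\sH$ is finite and the numbers $\diam_V(Y)$ with $V\in\cF\smallsetminus\sH$ are uniformly bounded.
\end{defn}

\begin{theorem}[Eyries] \label{thm:eyries}
Let $\Ce(H)$ be the set of $\nest$--maximal elements of $\sH$, which are called the \emph{eyries} of $H$.
\begin{enumerate}
\item The set $\Ce(H)$ is finite and $H$--invariant, its elements are pairwise orthogonal, and every element of $\sH$ is nested in one of them. In particular, $\Ce(H)$ is nonempty if and only if $\sH$ is. \label{item:eyries}
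\item There is a constant $B$ such that $\diam_V(Y)\le B$ whenever $V$ is not nested in an eyrie. \label{item:uniform}
\item The set $\Ce(H)$ is nonempty if and only if $Y$ is unbounded. \label{item:nonempty}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\T$ be the set of domains that are not properly nested in any element of $\sH$, so that $\Ce(H)=\T\cap\sH$. The sets $\T_k=\{V\in\T:\ell(V)\ge k\}$ are $H$--invariant. We show by downward induction on $k$ that they are almost bounded, starting from $\T_{c+1}=\varnothing$.

Suppose that $\T_{k+1}$ is almost bounded, and let $D\ge0$ be an upper bound for $\diam_W(Y)$ over all $W\in\T_{k+1}\smallsetminus\sH$. If $V\in\T_k$ and $V\propnest W$, then $W\in\T_{k+1}\smallsetminus\sH$ by the definition of $\T$. Lemma~\ref{lem:passingup} therefore gives $|\Rel(x,y)\cap\T_k|\le(ED+E+1)^{c-1}$ for all $x,y\in Y$. By Proposition~\ref{prop:key} below, $\T_k$ is almost bounded. This completes the induction, so $\T=\T_1$ is almost bounded.

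It follows that the $H$--invariant set $\Ce(H)=\T\cap\sH$ is finite. Every element of $\sH$ is nested in an eyrie, because chains are finite. If two distinct eyries are not orthogonal, then we can label them $U$ and $V$ in such a way that $\rho^U_V$ is defined. For every $h\in H$ we have
\begin{equation} \label{eq:rho}
\dist_{\C V}\big(\pi_V(hx_0),\,\rho^U_V\big)=\dist_{\C h^{-1}V}\big(\pi_{h^{-1}V}(x_0),\,\rho^{h^{-1}U}_{h^{-1}V}\big).
\end{equation}
Since $U$ and $V$ have finite orbits, the right-hand side takes only finitely many values. As $\rho^U_V$ is bounded, so is $\pi_V(Y)$, which is a contradiction. This proves item~\ref{item:eyries}.

A domain that is not nested in an eyrie belongs to $\T\smallsetminus\sH$, so item~\ref{item:uniform} holds because $\T$ is almost bounded. If there are no eyries, then item~\ref{item:uniform} applies to every domain, and $Y$ is bounded by the uniqueness axiom. Conversely, if $Y$ is bounded then so are its projections, and there are no eyries. This proves item~\ref{item:nonempty}.
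\end{proof}

The use of a bounded $\rho$--set to force orthogonality is standard; compare \cite[Lem.~6.7]{DHS17}, which concerns cyclic groups.

We now turn to Proposition~\ref{prop:key}. The idea is that if two subsets of $Y$ have distant projections to $\C V$, then no point can project close to both. So, whichever point $z$ we are given, we can make $V$ relevant by choosing the right subset, and we are still free to choose a point within that subset. The following definition records how many relevant domains can be collected by a sequence of such choices.

\begin{defn}[Witness]
Let $\cF\subset\s$ and let $n\ge0$ be an integer. An \emph{$n$--witness} in $\cF$ is a pair $(A,\cU)$ of finite sets $A\subset Y$ and $\cU\subset\cF$ such that for every $z\in Y$ there is some $a\in A$ with $|\Rel(a,z)\cap\cU|\ge n$.
\end{defn}

\begin{prop} \label{prop:key}
Let $\cF\subset\s$ be $H$--invariant. If there is a number $N$ such that $|\Rel(x,y)\cap\cF|\le N$ for all $x,y\in Y$, then $\cF$ is almost bounded.
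\end{prop}

\begin{proof}
The pair $(\{x_0\},\varnothing)$ is a $0$--witness in $\cF$, and there is no $n$--witness in $\cF$ with $n>N$. Let $(A,\cU)$ be an $n$--witness in $\cF$ with $n$ as large as possible. By \eqref{eq:equivariance} and the invariance of $Y$ and $\cF$, each translate $(hA,h\cU)$ is also an $n$--witness in $\cF$.

The set $\cK=\bigcap_{h\in H}h\cU$ is finite and $H$--invariant. Because $\cU$ is finite, there is a finite nonempty set $T\subset H$ with $\cK=\bigcap_{t\in T}t\cU$. Because $T$ and $A$ are finite and the projections are uniformly coarsely Lipschitz, there is a constant $r$ such that
\[
\dist_U(x_0,ta)\le r \qquad\text{for all } U\in\s,\ t\in T,\ a\in A.
\]
Fix $V\in\cF\smallsetminus\cK$. It suffices to show that $\diam_V(Y)\le2r+2E$.

Consider a point $y=hx_0$ of $Y$. Since $V$ does not lie in $\cK=h\cK=\bigcap_{t\in T}ht\cU$, there is some $t\in T$ with $V\notin ht\cU$. The $n$--witness $(A_y,\cU_y)=(htA,ht\cU)$ then satisfies
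\begin{equation} \label{eq:local}
V\notin\cU_y \qquad\text{and}\qquad \dist_V(y,a)\le r \ \text{ for all } a\in A_y,
\end{equation}
where the inequality follows from \eqref{eq:equivariance} and the choice of $r$, with $U=h^{-1}V$.

Now suppose that $y,y'\in Y$ have $\dist_V(y,y')>2r+2E$. We claim that
\[
\big(A_y\cup A_{y'},\ \ \cU_y\cup\cU_{y'}\cup\{V\}\big)
\]
is an $(n+1)$--witness in $\cF$. Let $z\in Y$. After possibly exchanging $y$ and $y'$, the triangle inequality gives $\dist_V(y,z)>r+E$. Since $(A_y,\cU_y)$ is an $n$--witness, there is some $a\in A_y$ such that $\Rel(a,z)$ contains $n$ elements of $\cU_y$. By \eqref{eq:local}, none of these is $V$, and $\dist_V(a,z)\ge\dist_V(y,z)-r>E$. Hence $\Rel(a,z)$ contains $n+1$ elements of $\cU_y\cup\{V\}$. This proves the claim, which contradicts the maximality of $n$.
\end{proof}

The proof of Theorem~\ref{thm:eyries} is now complete.

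\section{Consequences} \label{section:consequences}

We first specialise to HHGs. The case $H=G$ below is \cite[Thm~3.2]{PS23}, the version that is applied there to torsion groups, crystallographic groups, and rank-rigidity. As in that paper, we assume here that the projections are coarsely onto.

\begin{coro} \label{coro:subgroups}
Let $(G,\s)$ be an HHG and let $H\le G$ be any subgroup. The domains $U$ that are maximal among those with $\pi_U(H)$ unbounded form a finite, $H$--invariant, pairwise orthogonal set, which is nonempty if and only if $H$ is infinite. When $H=G$, these are the domains that are maximal among those with $\C U$ unbounded.
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:eyries} with $x_0=1$. A subset of $G$ is bounded exactly when it is finite, and $\pi_U(G)$ is bounded exactly when $\C U$ is.
\end{proof}

In this setting there is another way to remove finite generation. The finite subgroups of an HHG have bounded order by work of Haettel--Hoda--Petyt \cite{HHP23}, so each infinite subgroup contains an infinite, finitely generated one, to which \cite{PS23} applies. Theorem~\ref{thm:eyries} avoids this input, and covers actions that are not proper.

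Eyries can also be recognised without reference to maximality.

\begin{coro}
Let $H$ act on an HHS by HHS automorphisms. A domain $U\in\sH$ is an eyrie if and only if its $H$--orbit is finite.
\end{coro}

\begin{proof}
Eyries have finite orbits by Theorem~\ref{thm:eyries}. If $U\in\sH$ is not an eyrie, then $U\propnest V$ for some eyrie $V$. If the orbit of $U$ were finite, then \eqref{eq:rho} would again show that $\pi_V(H\cdot x_0)$ is bounded.
\end{proof}

\begin{remark}[Hierarchical spaces]
The properties listed in Section~\ref{section:background} do not include hyperbolicity of the spaces $\C U$. Theorem~\ref{thm:eyries} therefore holds, with the same proof, for actions on the \emph{hierarchical spaces} of \cite{BHS19}, and in particular on relatively hierarchically hyperbolic spaces.
\end{remark}

\end{document}
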